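\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathsf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}

\title{Non-degeneracy of Invariant Reduction for Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

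\begin{document}
\maketitle

\begin{abstract}
Invariant reduction, introduced by Druzhkov and Cheviakov, transfers conservation laws, presymplectic structures and variational principles of a system $F=0$ to the system for solutions invariant under a point, contact, or higher symmetry. Its authors asked when a non-degenerate variational principle remains non-degenerate. We answer this question for regular systems in any number $n$ of independent variables. For an $\ell$-normal Euler--Lagrange system and $k$ commuting Noether symmetries, the reduced presymplectic structure is non-degenerate if and only if the characteristic variety of the reduced system has codimension at least $k+1$. In particular, if $k=n-1$ and the reduced system is finite-dimensional, then it is symplectic, and the stationary points of its variational principle are exactly the invariant solutions. For one symmetry, we also find the kernel of the reduced structure when the codimension condition fails. If the condition holds at each step of the reduction, Noether's theorem for invariant solutions becomes a one-to-one correspondence, and a conservation law has trivial reduction precisely when its cosymmetry vanishes on the reduced system.
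\end{abstract}

\noindent{\bf Keywords:} Invariant solutions, higher symmetries, presymplectic structures, conservation laws, Noether's theorem, Koszul complex

\section{Introduction}

Solutions of a system of partial differential equations (PDEs) $F=0$ that are invariant under a symmetry with characteristic $\varphi$ satisfy the overdetermined system $F=\varphi=0$. The study of this system is much easier when it retains the structures of the original one. A symplectic form turns constants of motion into symmetries and gives a meaning to Liouville integrability. A variational principle describes the system if it has no stationary points other than solutions.

Druzhkov and Cheviakov~\cite{I,II} constructed a reduction of invariant conservation laws, presymplectic structures and variational principles that applies equally to point, contact and higher symmetries. They proved that it respects the Noether correspondence. It has since been extended to Poisson brackets~\cite{III} and to structures rescaled by a symmetry~\cite{IV}. The construction does not say how much of a structure survives, and the result may be degenerate or zero. In Ref.~\cite{II}, non-degeneracy is verified by calculation in individual examples, and a general statement is posed as a problem in the concluding section.

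Here we solve this problem. We attach to a system, at each of its formal solutions, the codimension of the characteristic variety of its linearization. Informally, codimension $e$ means that solutions depend on arbitrary functions of $n-e$ variables. The results are the following.
\begin{itemize}
\item The reduction of a non-degenerate structure under $k$ commuting symmetries is non-degenerate if and only if the codimension rises by $k$. If it does not, the reduced system has no non-degenerate structure of that degree at all (Theorem~\ref{T1}).
\item For one symmetry, the kernel of the reduced structure can be described with no condition on the codimension (Theorem~\ref{T2}). For $n=2$, its rank equals the number of constants of motion of the linearized reduced system (Corollary~\ref{C1}).
\item A finite-dimensional reduction of an $\ell$-normal Euler--Lagrange system under $n-1$ commuting Noether symmetries is symplectic. For a degenerate presymplectic operator, the kernel of the reduced $2$-form consists of the tangent vectors annihilated by that operator (Theorem~\ref{T3}).
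\item If each symmetry raises the codimension by one, we determine the kernel of the reduction of conservation laws and prove the converse of Noether's theorem for invariant solutions (Theorem~\ref{T4}).
\end{itemize}

\medskip\noindent\textbf{The main idea.} Along invariant solutions, the symmetries act on Cartan $1$-forms by commuting linear operators. The Cartan $1$-forms of the reduced system are the top cohomology of the Koszul complex of these operators. We show that the condition on the codimension forces all other cohomology of this complex to vanish. Invariant reduction then becomes an isomorphism from invariant cosymmetries onto variational $1$-forms of the reduced system. Since reduction commutes with contraction, non-degeneracy passes through this isomorphism.

\medskip

Several special cases have a long history. Bogoyavlenskii and Novikov~\cite{BN} and Mokhov~\cite{Mok} showed that a $(1+1)$-dimensional evolution equation is Hamiltonian on the stationary points of a non-degenerate integral. The symplectic structure there comes from the Legendre--Ostrogradsky transformation. For groups of point transformations, reduced variational principles are the subject of the principle of symmetric criticality~\cite{AF,AFT}. Anco and Gandarias~\cite{AG} test the non-triviality of first integrals obtained from point symmetries by means of multipliers. The closest statement for higher symmetries is in Ref.~\cite{III}, where, under regularity conditions, the reduced cotangent covering is identified with the cotangent covering of a finite-dimensional reduction. The isomorphism in the first part of Theorem~\ref{T3} is of the same nature, but needs no assumptions on the cotangent covering. Our results require neither an evolution form nor a Legendre condition, and they include infinite-dimensional reductions.

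The tools come from earlier work. Kruglikov~\cite{Kr}, building on Ref.~\cite{KL}, used the codimension of the characteristic variety and Koszul syzygies of symbols to prove the existence of invariant solutions. The calculation of the $\mathcal C$-spectral sequence from a compatibility complex is described in Ref.~\cite{KV}. Our exactness proof combines the Artin--Rees argument with a non-commutative form of the acyclicity lemma of Peskine and Szpiro~\cite{PS}.

Section~\ref{S2} fixes notation and defines non-degeneracy. Section~\ref{S3} contains the theorems and their proofs. Section~\ref{S4} gives applications and shows that the hypotheses are needed. Summation over repeated indices is understood, and all functions are of class $C^\infty$.

\section{Basic notation and definitions}\label{S2}

\subsection{Differential equations}

We follow Refs.~\cite{VinKr,II}. The independent variables $x^1,\ldots,x^n$, $n\geqslant 2$, range over an open set $M\subset\mathbb R^n$. The dependent variables are $u^1,\ldots,u^m$. Let $\E$ be the infinite prolongation of a system $F^1=\ldots=F^r=0$, and let $\F(\E)$ be its algebra of functions. We write $D_i$ for the total derivatives, $l_F$ for the linearization, $d_v$ for the vertical differential, and $\theta^i=d_vu^i$.

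\medskip\noindent\textbf{Regularity conditions.} All systems, including those for invariant solutions, are assumed to be regular manifolds in the sense of Ref.~\cite{II}. This means that the functions vanishing on $\E$ are exactly the finite combinations of the $D_\alpha F^j$, and that $\E$, with its differential forms, is the limit of a tower of surjective submersions of finite-dimensional manifolds over $M$. As in Ref.~\cite{II}, de Rham cohomology is assumed to vanish in positive degrees. One may first restrict to an open subset of the jet space.

\medskip\noindent\textbf{Cartan forms.} Let $\D=\D(\E)$ be the ring of scalar total differential operators on $\E$. The module $\N=\mathcal C\Lambda^1(\E)$ of Cartan $1$-forms is a left $\D$-module, with $D_i$ acting by Lie derivatives. Regularity gives an exact sequence
\begin{equation}\label{pres}
\D^r\longrightarrow\D^m\longrightarrow\N\longrightarrow0,
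\end{equation}
where the generators of $\D^m$ are the $\theta^i$, and those of $\D^r$ are sent to the $d_vF^j$. The system is \emph{$\ell$-normal} if the first arrow is injective.

The tower presents $\Lambda^1(\E)$ as a direct sum of modules of sections of vector bundles. Hence $\N$ is projective over $\F(\E)$.

\medskip\noindent\textbf{Horizontal cohomology.} Tensor and exterior products of $\D$-modules are taken over functions, and $\Hom$ denotes homomorphisms of $\D$-modules. For a $\D$-module $G$, let $H^q(G)$ be the cohomology of the complex of forms in $dx^1,\ldots,dx^n$ with coefficients in $G$ and differential $d_0=dx^i\wedge D_i$. The first page of the Vinogradov $\mathcal C$-spectral sequence is
\[
E_1^{p,q}(\E)=H^q(\wedge^p\N).
\]
For every $\D$-module $S$,
\begin{equation}\label{free}
H^q(S\otimes\D)=0\quad(q<n),\qquad H^n(S\otimes\D)\cong S.
\end{equation}
The isomorphism is integration by parts, $s\otimes P\mapsto P^*s$. Indeed, filtering by the order of $P$ gives the Koszul complex of the variables $\xi_i$ on $S[\xi_1,\ldots,\xi_n]$.

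By~\eqref{pres}, $\Hom(\N,S)=\{\chi\in S^m: l_F\chi=0\}$. For $S=\F(\E)$, these are the evolutionary symmetries. If $\E$ is $\ell$-normal, then~\eqref{pres} is a short exact sequence that splits over $\F(\E)$, and~\eqref{free} gives
\begin{equation}\label{cosym}
H^q(S\otimes\N)=0\quad(q<n-1),\qquad H^{n-1}(S\otimes\N)\cong\{\psi\in S^r: l_F^*\psi=0\}.
\end{equation}
We call such $\psi$ \emph{cosymmetries} with values in $S$. Up to sign, the cosymmetry of a conservation law $\nu\in E_1^{0,n-1}(\E)$ corresponds to $d_1\nu$.

\subsection{Linearization at a formal solution}

A point $z\in\E$ over $x_0\in M$ is a formal solution. Put $\OO=\mathbb R[[x-x_0]]$ and $\DD=\OO[\partial_1,\ldots,\partial_n]$. The Taylor expansion
\[
j_z\colon\F(\E)\to\OO,\qquad j_zf=\sum_\alpha(D_\alpha f)(z)\,\frac{(x-x_0)^\alpha}{\alpha!},
\]
makes every $\DD$-module a $\D$-module. The module $N_z=\OO\otimes\N$ is finitely generated over $\DD$. It is projective, hence free, over the local ring $\OO$. For a $\DD$-module $S$, we have $S\otimes\N=S\otimes N_z$ and $\Hom(\N,S)=\Hom(N_z,S)$. If $\E$ is $\ell$-normal, the projective dimension of $N_z$ over $\DD$ satisfies $\pd N_z\leqslant1$.

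\medskip\noindent\textbf{Codimension.} The characteristic variety of a finitely generated $\DD$-module $G$ is the support of its graded module, for a good filtration, over $\OO[\xi_1,\ldots,\xi_n]$. We denote its codimension by $\codim G$, with $\codim0=\infty$, and put
\[
\codim_z\E=\codim N_z.
\]
Formal adjoints identify right and left $\DD$-modules, so $\Ext^i(G)=\Ext^i_{\DD}(G,\DD)$ is again a left module. The ring $\DD$ is Noetherian and Auslander regular. We use the following classical facts about finitely generated modules~\cite{Bj1,Bj2}.
\begin{itemize}
\item[(D1)] $\codim G$ is the least $i$ with $\Ext^i(G)\neq0$.
\item[(D2)] $\codim\Ext^i(G)\geqslant i$, with equality for $i=\codim G$.
\item[(D3)] In a short exact sequence, the codimension of the middle term is the smaller of the other two.
\end{itemize}

Suppose $G$ is also free over $\OO$. Then a resolution of $G$ by finitely generated free $\DD$-modules stays exact after tensoring with $S$ over $\OO$. By~\eqref{free}, there are isomorphisms, natural in $S$,
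\begin{align}
H^{n-i}(S\otimes G)&\cong\Tor_i^{\DD}(S,G)&&\text{for every }S,\label{tor}\\
H^{n-i}(S\otimes G)&\cong\Hom(\Ext^i(G),S)&&\text{for injective }S.\label{inj}
\end{align}
The second follows from the first because $\Hom(\,\cdot\,,S)$ is exact.

\begin{lemma}\label{L1}
Let $G$ be a finitely generated $\DD$-module.

1) If $\pd G\leqslant e$, then $G$ has no nonzero submodule of codimension $>e$.

2) If $G$ has no nonzero submodule of codimension $>e$, then every homomorphism from a module of codimension $>e$ to the injective hull of $G$ is zero.
\end{lemma}

\begin{proof}
1) Let $G'\subset G$ be nonzero, of codimension $j>e$. Since $\Ext^j(G)=0$, the module $\Ext^j(G')$ embeds in $\Ext^{j+1}(G/G')$. This contradicts (D2) and (D3).

2) A nonzero image would meet $G$ in a nonzero submodule of codimension $>e$.
\end{proof}

Write $\overline G=G/(x-x_0)G$ for the fiber of $G$ at $x_0$.

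\begin{lemma}\label{L2}
Let $G$ be a $\DD$-module that is free over $\OO$. Evaluation at $x_0$ gives a bijection $\Hom(G,\OO)\to\overline G^{\,*}$ and an injection $H^0(G)\to\overline G$. If $G$ has finite rank, then $G=\OO\otimes_{\mathbb R}H^0(G)$.
\end{lemma}

\begin{proof}
The inverse of the first map sends a functional $w$ to the homomorphism $g\mapsto\sum w(\partial^\alpha g)(x-x_0)^\alpha/\alpha!$. If $0\neq g\in H^0(G)$, the lowest homogeneous part of its coefficients in a basis has zero partial derivatives, so it has degree zero. The last claim is the formal Frobenius theorem.
\end{proof}

Thus vertical tangent vectors to $\E$ at $z$ are identified with formal power series solutions of $l_F\chi=0$.

\subsection{Non-degenerate structures}

For $\chi\in\Hom(\N,S)$, the contraction
\[
\iota_\chi\colon\wedge^2\N\to S\otimes\N,\qquad\iota_\chi(\beta\wedge\gamma)=\chi(\beta)\otimes\gamma-\chi(\gamma)\otimes\beta,
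\]
is a homomorphism of $\D$-modules. So every $\Omega\in E_1^{2,q}(\E)$ defines a map, natural in $S$,
\[
\Omega_S\colon\Hom(\N,S)\to H^q(S\otimes\N),\qquad\chi\mapsto\iota_\chi\Omega.
\]
For $S=\F(\E)$, this is the map $Y\mapsto\pm Y\lrcorner\,\Omega$ of Noether's theorem.

\begin{definition}
The class $\Omega$ is \emph{non-degenerate} if $\Omega_S$ is bijective for all $\D$-modules $S$. It is \emph{non-degenerate at $z$} if this holds for all $\DD$-modules $S$, regarded as $\D$-modules through $j_z$.
\end{definition}

This definition contains the two usual ones.

\medskip\noindent\textbf{Presymplectic operators.} Let $\E$ be $\ell$-normal. Every presymplectic structure $\Omega\in E_1^{2,n-1}(\E)$ comes from a Lagrangian $L$ whose Euler--Lagrange expression is $\mathrm E(L)=BF$ for a total differential operator $B$; see Ref.~\cite{II}. It is represented by a form $\omega$ that satisfies
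\[
d_0\omega=\pm\,dx^1\wedge\ldots\wedge dx^n\wedge d_v(BF)_i\wedge\theta^i
\]
on the jet space. Restrict the coefficients to $\E$ and apply $\iota_\chi$. Since $\chi$ annihilates the $d_vF^j$ and their derivatives, the coefficient of the volume form becomes $\pm\chi^i\otimes(B\,d_vF)_i$. Integration by parts shows that, under~\eqref{cosym},
\begin{equation}\label{Delta}
\Omega_S=\pm\Delta,\qquad\Delta=B^*|_{\E}.
\end{equation}
In particular, \emph{the presymplectic structure of an $\ell$-normal Euler--Lagrange system $F=\mathrm E(L)$ is non-degenerate.}

\medskip\noindent\textbf{Finite-dimensional systems.} Let $\E$ be finite-dimensional and $q=0$, so that $\Omega$ is a differential $2$-form. By Lemma~\ref{L2}, $N_z=\OO\otimes W$ with $W=H^0(N_z)$, and $\Omega$ gives an element of $\wedge^2W$. The map $\Omega_S$ is the tensor product of the corresponding map $W^*\to W$ with the identity of $H^0(S)$. Hence $\Omega$ is non-degenerate at $z$ exactly when it is non-degenerate on the vertical tangent space.

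\subsection{Invariant reduction}\label{Sred}

Let $X_1,\ldots,X_k$ be commuting evolutionary symmetries of $\E$ with characteristics $\varphi_1,\ldots,\varphi_k$. Let $\E_X$ be the infinite prolongation of
\[
F=0,\qquad\varphi_1=\ldots=\varphi_k=0.
\]
Put $\Q=\mathcal C\Lambda^1(\E_X)$ and $Q_z=\OO\otimes\Q$. Denote by $V_z$ the vertical tangent space of $\E_X$ at $z$.

It is convenient to perform all $k$ steps of the reduction of Ref.~\cite{II} at once. Introduce odd variables $\epsilon^1,\ldots,\epsilon^k$ that anticommute with the $dx^i$, and put $\delta=\epsilon^a\mathcal L_{X_a}$. Then $(d_0+\delta)^2=0$. A \emph{descent} of $\Omega\in E_1^{p,q}(\E)$, $q\geqslant k$, is a sum
\[
\boldsymbol\omega=\omega_0+\ldots+\omega_k,\qquad(d_0+\delta)\boldsymbol\omega=0,
\]
where $\omega_0$ represents $\Omega$, and $\omega_j$ has degree $j$ in $\epsilon$ and coefficients in $E_0^{p,q-j}(\E)$. Write $\omega_k=\epsilon^1\cdots\epsilon^k\vartheta$. The $X_a$ vanish on $\E_X$, so $\vartheta|_{\E_X}$ is $d_0$-closed. Its class in $E_1^{p,q-k}(\E_X)$ is a \emph{reduction} of $\Omega$.

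For $k=1$, a descent is a solution of $\mathcal L_X\omega_0=d_0\vartheta$, which is the defining equation of Ref.~\cite{II}. In general, restrict the coefficient of $\epsilon^1\cdots\epsilon^j$ in the descent equation to the system of $X_1,\ldots,X_{j-1}$-invariant solutions. Up to sign, this gives the $j$-th step of the multi-reduction of Ref.~\cite{II}.

Suppose $\E$ is $\ell$-normal, $q=n-1$, and $\Omega$ is invariant under all $X_a$. By the two-line theorem~\cite{VinKr}, $E_1^{p,i}(\E)=0$ for $i\leqslant n-2$, except for the locally constant functions in $E_1^{0,0}(\E)$. So the equations $d_0\omega_j=-\delta\omega_{j-1}$ can be solved successively. For the same reason, two descents of $\Omega$ differ by a $(d_0+\delta)$-coboundary, apart from a locally constant function if $(p,k)=(0,n-1)$. The reduction is therefore unique, with the same exception, and we denote it by $\R\Omega$. Applying $d_v$ to a descent gives, as in Theorem~1 of Ref.~\cite{II},
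\begin{equation}\label{Rd}
\R\circ d_1=\pm\,d_1\circ\R.
\end{equation}

\section{Non-degeneracy of invariant reduction}\label{S3}

Let $S$ be a $\D(\E_X)$-module. For every function $f$, the function $X_a(f)$ vanishes on $\E_X$. Therefore
\[
A_a=1\otimes\mathcal L_{X_a}
\]
are well-defined commuting endomorphisms of the module $S\otimes\N$. Since $\mathcal L_{X_a}\theta^i=d_v\varphi_a^i$ and $\E_X$ is regular,
\begin{gather*}
S\otimes\Q=(S\otimes\N)\Big/\sum_aA_a(S\otimes\N),\\
\Hom(\Q,S)=\{\chi\in\Hom(\N,S):\chi\circ\mathcal L_{X_a}=0\text{ for all }a\}.
\end{gather*}
Let $K(S)$ be the Koszul complex with terms $K^j(S)=\wedge^j(\epsilon)\otimes S\otimes\N$ and differential $\delta=\epsilon^aA_a$. Its cohomology in the top degree $k$ is $S\otimes\Q$.

The following proposition is the key step. It involves no assumptions on the symbols of the $\varphi_a$, or on the systems defined by only some of the symmetries.

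\begin{proposition}\label{P1}
Let $z\in\E_X$. Suppose that $\pd N_z\leqslant c$ and $\codim_z\E_X\geqslant c+k$. Then $K(S)$ is exact in degrees $<k$ for every $\DD$-module $S$. Moreover, $\codim_z\E_X=c+k$ unless $Q_z=0$.
\end{proposition}

\begin{proof}
Put $K=K(\OO)$, and let $h^j$ be its cohomology modules. We first show that $\codim h^j\geqslant c+k$ for all $j$.

Let $\mathfrak a$ be the ideal generated by $A_1,\ldots,A_k$ in $\mathbb R[A_1,\ldots,A_k]$. Each $\mathfrak a^sN_z/\mathfrak a^{s+1}N_z$ is a quotient of a finite sum of copies of $Q_z$. By (D3),
\[
\codim\,(K^j/\mathfrak a^sK^j)\geqslant c+k\qquad\text{for all }s.
\]
Let $Z\subset K^j$ be the submodule of cocycles. The graded module $\bigoplus_s\mathfrak a^sK^j$ is finitely generated over the Noetherian ring $\DD[t_1,\ldots,t_k]$, where the central variable $t_a$ acts as $A_a$ and raises $s$ by one. Its submodule $\bigoplus_s(Z\cap\mathfrak a^sK^j)$ is then finitely generated. Hence
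\[
Z\cap\mathfrak a^sK^j\subset\mathfrak aZ\qquad\text{for large }s.
\]
Since $A_a=\delta\,\partial_{\epsilon^a}+\partial_{\epsilon^a}\delta$, the module $\mathfrak aZ$ consists of coboundaries. So $h^j$ is a quotient of $Z/(Z\cap\mathfrak a^sK^j)\subset K^j/\mathfrak a^sK^j$, and the estimate follows.

Now suppose that $j<k$ is the least degree with $h^j\neq0$. Put $G=K^j/\delta K^{j-1}$. The sequence
\[
0\to K^0\to\ldots\to K^j\to G\to0
\]
is exact, so $\pd G\leqslant c+j<c+k$. But $G$ contains $h^j$, which contradicts Lemma~\ref{L1}.

Thus $0\to K^0\to\ldots\to K^k\to Q_z\to0$ is exact. All its terms are free over $\OO$, so it splits over $\OO$ and stays exact after tensoring with $S$. It also gives $\pd Q_z\leqslant c+k$, and the last claim follows from (D1).
\end{proof}

Let $\mathbb H^q(S)$ be the total cohomology of the double complex of horizontal forms with coefficients in $K(S)$, with differential $d_0+\delta$. There are natural maps
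\begin{equation}\label{lm}
H^q(S\otimes\N)^A\ \xleftarrow{\ \lambda\ }\ \mathbb H^q(S)\ \xrightarrow{\ \mu\ }\ H^{q-k}(S\otimes\Q).
\end{equation}
The superscript $A$ denotes the common kernel of the $A_a$. The map $\lambda$ takes the component of degree zero in $\epsilon$. The map $\mu$ projects the coefficient of $\epsilon^1\cdots\epsilon^k$ to $S\otimes\Q$.

\begin{lemma}\label{L3}
Let $S$ be a $\D(\E_X)$-module.

1) If $H^i(S\otimes\N)=0$ for $i<q$, then $\mathbb H^i(S)=0$ for $i<q$, and $\lambda$ is bijective in degree $q$.

2) If $K(S)$ is exact in degrees $<k$, then $\mu$ is bijective in all degrees.

3) Let $\boldsymbol\omega$ be a descent of $\Omega\in E_1^{2,q}(\E)$, and let $\Theta$ be the resulting reduction. For $\chi\in\Hom(\Q,S)$, the element $\iota_\chi\boldsymbol\omega$ is a total cocycle, and
\[
\lambda[\iota_\chi\boldsymbol\omega]=\Omega_S\chi,\qquad\mu[\iota_\chi\boldsymbol\omega]=\Theta_S\chi.
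\]

4) If, in addition, $\Omega_S$ is bijective, then it maps $\Hom(\Q,S)$ bijectively onto $H^q(S\otimes\N)^A$.
\end{lemma}

\begin{proof}
The double complex is bounded. Taking $d_0$-cohomology first gives 1), and taking $\delta$-cohomology first gives 2).

For every $\chi\in\Hom(\N,S)$, the Leibniz rule gives
\begin{equation}\label{leib}
\iota_\chi\circ\mathcal L_{X_a}=\iota_{\chi\circ\mathcal L_{X_a}}+A_a\circ\iota_\chi.
\end{equation}
If $\chi\in\Hom(\Q,S)$, the first term on the right vanishes. Then $\iota_\chi$ commutes with $d_0+\delta$, which proves 3).

A class that has a descent is invariant. So~\eqref{leib} gives $\Omega_S(\chi\circ\mathcal L_{X_a})=-A_a\Omega_S\chi$ for every $\chi\in\Hom(\N,S)$. This proves 4).
\end{proof}

\subsection{The criterion of non-degeneracy}

A non-degenerate structure determines the size of the system that carries it.

\begin{lemma}\label{L4}
If $\Omega\in E_1^{2,n-c}(\E)$ is non-degenerate at $z$, then
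\[
\pd N_z\leqslant c\leqslant\codim_z\E.
\]
\end{lemma}

\begin{proof}
By~\eqref{tor}, the functor $\Tor_c(\,\cdot\,,N_z)$ is isomorphic to $\Hom(N_z,\,\cdot\,)$, so it preserves injections. For any $S$, choose an exact sequence $0\to S'\to P\to S\to0$ with $P$ free. Then
\[
\Tor_{c+1}(S,N_z)=\ker\big(\Tor_c(S',N_z)\to\Tor_c(P,N_z)\big)=0.
\]
Since $N_z$ is finitely generated and $\DD$ is Noetherian, $\pd N_z\leqslant c$.

Let $T\subset N_z$ be the largest submodule of codimension $\geqslant c$, and let $S$ be the injective hull of $N_z/T$. By (D3), $N_z/T$ has no nonzero submodule of codimension $\geqslant c$. So~\eqref{inj}, (D2) and Lemma~\ref{L1} give $H^{n-c}(S\otimes N_z)=0$. As $\Omega_S$ is injective, $\Hom(N_z,S)=0$. Hence $T=N_z$.
\end{proof}

We can now state the main result. The presymplectic structure of an $\ell$-normal Euler--Lagrange system is the case $c=1$.

\begin{theorem}\label{T1}
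Let $X_1,\ldots,X_k$ be commuting symmetries of $\E$, and let $c\geqslant1$, $c+k\leqslant n$. Suppose that $\Omega\in E_1^{2,n-c}(\E)$ is non-degenerate at $z\in\E_X$, and that $\Theta$ is a reduction of $\Omega$. The following conditions are equivalent.

1) $\Theta$ is non-degenerate at $z$.

2) Some element of $E_1^{2,n-c-k}(\E_X)$ is non-degenerate at $z$.

3) $\codim_z\E_X\geqslant c+k$.
\end{theorem}

\begin{proof}
Clearly 1) implies 2). Lemma~\ref{L4}, applied to $\E_X$, shows that 2) implies 3).

Assume 3), put $q=n-c$, and let $S$ be a $\DD$-module. By Lemma~\ref{L4}, $\pd N_z\leqslant c$. So $H^i(S\otimes\N)=0$ for $i<q$ by~\eqref{tor}, and $K(S)$ is exact in degrees $<k$ by Proposition~\ref{P1}. By Lemma~\ref{L3}, both maps in~\eqref{lm} are bijective, and $\Theta_S$ is the composition of bijections
\[
\Hom(\Q,S)\xrightarrow{\ \Omega_S\ }H^q(S\otimes\N)^A\xrightarrow{\ \mu\lambda^{-1}\ }H^{q-k}(S\otimes\Q).\qedhere
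\]
\end{proof}

\begin{remark}
Since $c$ is arbitrary, the theorem can be applied again to $\E_X$ and $\Theta$. It therefore covers successive reductions under non-commuting symmetries whenever each intermediate structure is invariant under the next symmetry, as in the emergence of invariance described in Ref.~\cite{IV}.
\end{remark}

\begin{remark}\label{Rcheck}
Condition 3) is often easy to check.

(a) If $\E_X$ is finite-dimensional, then $Q_z$ is finitely generated over $\OO$, and $\codim_z\E_X\geqslant n$.

(b) Let $\Xi_z\subset\mathbb C^n$ be the set of covectors where the principal symbols of the $F^j$ and $\varphi_a^i$ at $z$ form a matrix of rank $<m$. Then $\codim_z\E_X\geqslant n-\dim\Xi_z$. Indeed, the characteristic variety is conic, and its fiber over $x_0$ lies in $\Xi_z$.

(c) Consider a scalar evolution equation with $t=x^1$, and one symmetry whose characteristic contains no $t$-derivatives. Then $N_z$ is free of rank one over the domain $\OO[\partial_2,\ldots,\partial_n]$, and $A_1$ is right multiplication by $l_\varphi$. If $l_\varphi\neq0$ along $z$, then $A_1$ is injective. Multiplicities of the codimension one components of characteristic varieties are additive in exact sequences, so $\codim_z\E_X\geqslant2$.
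\end{remark}

\subsection{One symmetry in arbitrary codimension}

If a single symmetry fails to raise the codimension, the reduced structure is degenerate. The next theorem shows that it is still non-degenerate on the part of $\E_X$ that has the expected codimension.

\begin{theorem}\label{T2}
In the setting of Theorem~\ref{T1}, let $k=1$. Let $T\subset Q_z$ be the largest submodule of codimension $\geqslant c+1$. For every injective $\DD$-module $S$, the map $\Theta_S$ is surjective, and
\[
\ker\Theta_S=\{\chi\in\Hom(Q_z,S):\chi|_T=0\}.
\]
\end{theorem}

\begin{proof}
Put $q=n-c$ and $Z=\ker(A_1\colon N_z\to N_z)$. The exact sequence $0\to Z\to N_z\to N_z\to Q_z\to0$ splits over $\OO$, because $N_z$ and $Q_z$ are free over $\OO$. So $Z$ is free over $\OO$, and $K(S)$ has cohomology $S\otimes Z$ in degree $0$ and $S\otimes Q_z$ in degree $1$. This gives an exact sequence
\[
H^q(S\otimes Z)\to\mathbb H^q(S)\xrightarrow{\ \mu\ }H^{q-1}(S\otimes Q_z)\to H^{q+1}(S\otimes Z).
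\]
By Lemma~\ref{L4}, formula~\eqref{tor}, and parts 1), 3), 4) of Lemma~\ref{L3}, the map $\chi\mapsto[\iota_\chi\boldsymbol\omega]$ identifies $\Hom(Q_z,S)$ with $\mathbb H^q(S)$ and $\Theta_S$ with $\mu$.

By Lemma~\ref{L4} and (D3), $\codim Z\geqslant c$. Hence $\Ext^i(Z)=0$ for $i<c$. Put $Z'=\Ext^c(Z)$. Using~\eqref{inj}, we obtain an exact sequence, natural in injective modules $S$,
\[
\Hom(Z',S)\xrightarrow{\ b_S\ }\Hom(Q_z,S)\xrightarrow{\ \Theta_S\ }H^{q-1}(S\otimes Q_z)\to0.
\]
This proves surjectivity.

Suppose that $\chi|_T=0$. Let $S_0$ be the injective hull of $Q_z/T$, and let $\chi_0\colon Q_z\to S_0$ be the natural map. Since $S$ is injective, $\chi=f\circ\chi_0$ for some $f\colon S_0\to S$. By~\eqref{inj}, (D2) and Lemma~\ref{L1},
\[
H^{q-1}(S_0\otimes Q_z)=\Hom(\Ext^{c+1}(Q_z),S_0)=0.
\]
Naturality gives $\Theta_S\chi=0$.

For the converse, let $P_\bullet\to Z$ be a resolution by finitely generated free modules. The dual sequence $0\to P_0^*\to\ldots\to P_c^*$ is exact. The cokernel of its last map has projective dimension $\leqslant c$ and contains $Z'$. By Lemma~\ref{L1}, $Z'$ has no nonzero submodule of codimension $>c$.

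Let $g_1\colon Z'\to S_1$ be the inclusion into the injective hull. If $\Theta_S\chi=0$, then $\chi=b_S(g)$ for some $g\colon Z'\to S$, and $g=f\circ g_1$ for some $f\colon S_1\to S$. By naturality, $\chi=f\circ b_{S_1}(g_1)$. The homomorphism $b_{S_1}(g_1)\colon Q_z\to S_1$ vanishes on $T$ by Lemma~\ref{L1}. Hence so does $\chi$.
\end{proof}

For two independent variables, this has an elementary meaning. The space $H^0(Q_z)$ consists of the linear constants of motion of the linearization of $\E_X$ at $z$.

\begin{corollary}\label{C1}
Let $n=2$, let $\E$ be an $\ell$-normal Euler--Lagrange system, and let $X$ preserve its presymplectic structure. Denote the reduced $2$-form by $\vartheta$. Whether or not $\E_X$ is finite-dimensional, the rank of $\vartheta$ on $V_z$ equals $\dim H^0(Q_z)$. For every constant of invariant motion $I$, there is $w\in V_z$ with $w\lrcorner\,\vartheta=dI$ at $z$.
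\end{corollary}

\begin{proof}
Put $W=H^0(Q_z)$, and let $W'\subset W$ be the image of $\vartheta_{\OO}$. By Lemma~\ref{L2}, $\dim W'$ is the rank of $\vartheta$ on $V_z$. This rank is finite because $\vartheta$ involves finitely many Cartan forms. Since $W'$ embeds in $\overline Q_z$, the submodule $\OO W'$ is a direct summand of $Q_z$ over $\OO$. So $G=Q_z/\OO W'$ is a $\DD$-module that is free over $\OO$.

Regard $\vartheta$ as a skew tensor in $Q_z\otimes Q_z$. Its image in $Q_z\otimes G$ is $d_0$-closed and is annihilated by $\chi\otimes1$ for all $\chi\in\Hom(Q_z,\OO)$. By Lemma~\ref{L2}, this image vanishes at $x_0$, and hence is zero. Therefore $\vartheta_S$ takes values in $S\otimes\OO W'$ for every $S$.

Take an injective $S\supset\OO$ and any $\beta\in W$. By Theorem~\ref{T2}, $1\otimes\beta$ lies in the image of $\vartheta_S$, so it vanishes in $S\otimes G$. As $G$ is free over $\OO$, we get $\beta\in\OO W'$, and so $\beta\in W'$. Thus $W'=W$. Finally, $dI=d_vI$ is $d_0$-closed and defines an element of $W$.
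\end{proof}

\subsection{Finite-dimensional reductions}

In the rest of this section, $\E$ is $\ell$-normal. On the jet space, write $X_a(F)=\Phi_aF$ with total differential operators $\Phi_a$. Along $\E_X$, the Lie derivative $\mathcal L_{X_a}$ sends $d_vF$ to $\Phi_a\,d_vF$. So, under~\eqref{cosym}, $A_a$ acts as $\Phi_a^*$, and
\begin{equation}\label{Psi}
H^{n-1}(S\otimes\N)^A\cong\Psi(S):=\{\psi\in S^r:\ l_F^*\psi=0,\ \Phi_1^*\psi=\ldots=\Phi_k^*\psi=0\}.
\end{equation}

\begin{theorem}\label{T3}
Let $\E$ be $\ell$-normal, and let $X_1,\ldots,X_{n-1}$ be commuting symmetries such that $\E_X$ is finite-dimensional. Let $z\in\E_X$.

1) Reduction gives an isomorphism $\rho\colon\Psi(\OO)\to V_z^*$. If $\nu_1,\ldots,\nu_s$ are invariant conservation laws with cosymmetries $\psi_1,\ldots,\psi_s$, then the constants of motion $\R\nu_i$ have independent differentials at $z$ if and only if the series $j_z\psi_i$ are linearly independent over $\mathbb R$.

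2) Let $\Omega$ be an invariant presymplectic structure with presymplectic operator $\Delta$. Then $\vartheta=\R\Omega$ is a closed $2$-form, and its kernel on $V_z$ is
\[
\{\chi\in\OO^m:\ l_F\chi=0,\ \ l_{\varphi_1}\chi=\ldots=l_{\varphi_{n-1}}\chi=0,\ \ \Delta\chi=0\}.
\]

3) If $F=\mathrm E(L)$ and the $X_a$ preserve the presymplectic structure of $L$, then $\vartheta$ is symplectic on every fiber of $\E_X\to M$. If $d\varrho=-\vartheta$, then a section of $\E_X\to M$ is a stationary point of $\varrho$ if and only if it is a solution.
\end{theorem}

Stationary points are understood as in Ref.~\cite{II}. The integral of $\varrho$ along the section, over any compact curve in $M$, must be stationary under variations that fix the endpoints. For $n=2$, the forms $\varrho$ represent the reduced internal Lagrangian~\cite[Appendix B]{II}.

\begin{proof}
By Remark~\ref{Rcheck}(a), Proposition~\ref{P1} applies with $c=1$. Take $S=\OO$ and $q=n-1$. By~\eqref{cosym} and Lemma~\ref{L3}, both maps in~\eqref{lm} are bijective. By Lemma~\ref{L2}, $H^0(Q_z)\cong V_z^*$. Put $\rho=\mu\lambda^{-1}$.

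1) Applying $j_z$ to a descent of $d_1\nu_i$ gives a total cocycle. Its images under $\lambda$ and $\mu$ are $\pm j_z\psi_i$ and the value of $\R d_1\nu_i$ at $z$. By~\eqref{Rd}, $d\R\nu_i|_{V_z}=\pm\rho(j_z\psi_i)$. These differentials vanish on the Cartan plane, so the claim follows.

2) We have $d_0\vartheta=0$, and $d_v\vartheta=0$ by~\eqref{Rd}. By Lemma~\ref{L3} and~\eqref{Delta}, $\chi\lrcorner\,\vartheta=\pm\rho(\Delta\chi)$ for $\chi\in V_z$. It remains to use the injectivity of $\rho$.

3) Here $\Delta$ is the identity, so the kernel is zero. The first variation along a section $\sigma$ over a curve $\Gamma$ is $\int_\Gamma\sigma^*(w\lrcorner\,d\varrho)$, where $w$ is a vertical field along $\sigma$ that vanishes over $\partial\Gamma$. It is zero for all $\Gamma$ and $w$ exactly when $\sigma^*(w\lrcorner\,\vartheta)=0$ for all vertical $w$. By non-degeneracy, the forms $w\lrcorner\,\vartheta$ exhaust the Cartan $1$-forms at each point.
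\end{proof}

\subsection{The converse of Noether's theorem for invariant solutions}

We now pass from formal solutions to the whole of $\E_X$, which may be infinite-dimensional. Denote by $\E^{(j)}$ the system for solutions invariant under $X_1,\ldots,X_j$, with $\E^{(0)}=\E$. For $k=1$, the hypothesis below is just condition 3) of Theorem~\ref{T1} at every point.

\begin{theorem}\label{T4}
Let $\E$ be $\ell$-normal, let $X_1,\ldots,X_k$ be commuting symmetries, and put $q=n-1-k\geqslant0$. Suppose that for $j=1,\ldots,k$, the system $\E^{(j)}$ is a regular manifold and $\codim_z\E^{(j)}\geqslant j+1$ for all $z\in\E_X$. Then the following statements hold, with elements of $E_1^{0,0}$ taken modulo locally constant functions.

1) $E_1^{p,i}(\E_X)=0$ for all $p$ and all $i<q$, and $E_1^{1,q}(\E_X)\cong\Psi(\F(\E_X))$.

2) An invariant conservation law of $\E$ has trivial reduction if and only if its cosymmetry vanishes on $\E_X$.

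3) If $\Omega$ is a non-degenerate invariant presymplectic structure, then $\Theta=\R\Omega$ is non-degenerate. The relation
\[
Y\lrcorner\,\Theta=d_1\zeta
\]
is a one-to-one correspondence between evolutionary symmetries $Y$ of $\E_X$ that preserve $\Theta$ and conservation laws $\zeta\in E_1^{0,q}(\E_X)$.
\end{theorem}

\begin{proof}
The modules $\N_j=\F(\E_X)\otimes\mathcal C\Lambda^1(\E^{(j)})$ are projective over $\F(\E_X)$, and $\N_j=\N_{j-1}/A_j\N_{j-1}$.

Up to a shift, the Koszul complex of $A_1,\ldots,A_j$ is the cone of $A_j$ acting on the Koszul complex of $A_1,\ldots,A_{j-1}$. By Proposition~\ref{P1}, at each $z\in\E_X$ the former has no cohomology in degree $j-1$. Hence $A_j$ is injective on $\OO\otimes\N_{j-1}$. An element of a projective $\F(\E_X)$-module that vanishes at every point is zero. So the sequences
\[
0\to\N_{j-1}\xrightarrow{\ A_j\ }\N_{j-1}\to\N_j\to0
\]
are exact, and they split over $\F(\E_X)$. Thus $A_1,\ldots,A_k$ is a regular sequence on $S\otimes\N$ for every $\D(\E_X)$-module $S$, and $K(S)$ is exact in degrees $<k$. Lemma~\ref{L3}, \eqref{cosym} and~\eqref{Psi} give
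\begin{equation}\label{glob}
H^i(S\otimes\Q)=0\quad(i<q),\qquad\mu\lambda^{-1}\colon\Psi(S)\cong H^q(S\otimes\Q).
\end{equation}

1) For $p\geqslant1$, the module $\wedge^p\Q$ is a direct summand of $\wedge^{p-1}\Q\otimes\Q$. So~\eqref{glob} gives $E_1^{p,i}(\E_X)=0$ for $i<q$. With $S=\F(\E_X)$, it gives the stated isomorphism. The $\mathcal C$-spectral sequence converges to de Rham cohomology, and the vanishing just proved implies
\[
E_1^{0,i}=E_\infty^{0,i}\quad(i<q),\qquad E_2^{0,q}=E_\infty^{0,q},\qquad E_2^{1,q}=E_\infty^{1,q}.
\]
These groups are zero, apart from locally constant functions. This completes 1) and shows that the sequence
\begin{equation}\label{row}
0\to E_1^{0,q}(\E_X)\xrightarrow{\ d_1\ }E_1^{1,q}(\E_X)\xrightarrow{\ d_1\ }E_1^{2,q}(\E_X)
\end{equation}
is exact.

2) Let $\nu$ have cosymmetry $\psi$. By~\eqref{Rd} and~\eqref{row}, $\R\nu=0$ if and only if $\R d_1\nu=0$. The class $\R d_1\nu$ is the image of $\pm\psi|_{\E_X}$ under the isomorphism~\eqref{glob}.

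3) By Lemma~\ref{L3} and~\eqref{glob}, $\Theta_S$ is bijective for every $S$. In particular, $Y\mapsto Y\lrcorner\,\Theta$ is a bijection from evolutionary symmetries of $\E_X$ onto $E_1^{1,q}(\E_X)$. Since $d_1\Theta=0$, we have $\mathcal L_Y\Theta=d_1(Y\lrcorner\,\Theta)$. The claim follows from~\eqref{row}.
\end{proof}

The symmetries and conservation laws in 3) need not come from those of $\E$.

\section{Examples}\label{S4}

\subsection{Applications}

In none of these examples do we need to compute the reduced form.

\begin{example}
The sine-Gordon equation $u_{xy}=\sin u$ is an $\ell$-normal Euler--Lagrange equation. It has two hierarchies of Noether symmetries, which contain $u_{xxx}+u_x^3/2$ and $u_{yyy}+u_y^3/2$. Consider a linear combination of members of both hierarchies,
\[
\varphi=\kappa_1D_x^au+\kappa_2D_y^bu+f(u_x,\ldots,D_x^{a-1}u)+g(u_y,\ldots,D_y^{b-1}u),\qquad\kappa_1\kappa_2\neq0.
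\]
On $\E$, the equations $D_x^i\varphi=0$, $i\geqslant0$, and $D_y^j\varphi=0$, $j\geqslant1$, form a triangular system for $D_x^{a+i}u$ and $D_y^{b+j}u$. The mixed derivatives give nothing new, because $D_xD_y\varphi=\varphi\cos u$. So $\E_X$ is a regular manifold with fibers $\mathbb R^{a+b}$. By Theorem~\ref{T3}, the reduced form is symplectic at every point, for all such $\varphi$.
\end{example}

\begin{example}
Take the Klein--Gordon equation $u_{tt}-u_{xx}-u_{yy}+u=0$ and the characteristics $\varphi_a=P_a(D_t,D_x,D_y)u$, $a=1,2$, where the $P_a$ are odd polynomials with constant coefficients. These are commuting Noether symmetries. Suppose that the algebra
\[
\mathbb R[\xi_1,\xi_2,\xi_3]/(\xi_1^2-\xi_2^2-\xi_3^2+1,\ P_1,\ P_2)
\]
is finite-dimensional. Then $\E_X$ is a regular manifold whose fibers have the dimension of this algebra. By Theorem~\ref{T3}, the double reduction is symplectic. This remains true when the leading parts of the three polynomials have common nonzero complex roots.
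\end{example}

\begin{example}
The potential Kaup--Boussinesq system
\[
v_t=-\tfrac12v_x^2-\eta_x,\qquad\eta_t=-v_x\eta_x-\tfrac14v_{xxx}
\]
has the degenerate presymplectic operator $\Delta\chi=-(D_x\chi^2,D_x\chi^1)$; see Ref.~\cite{II}. If $\Delta\chi=0$, the linearized equations give $\chi_t=0$, so $\chi$ is constant.

Let $X$ be any symmetry that preserves the presymplectic structure and has a regular finite-dimensional $\E_X$. Suppose that its characteristic involves $v$ and $\eta$ only through their derivatives. By Theorem~\ref{T3}, the kernel of the reduced form on fibers is spanned by $\partial_v$ and $\partial_\eta$. For one third-order symmetry, this was found by calculation in Ref.~\cite{II}.
\end{example}

\begin{example}
In Ref.~\cite{II}, the conservation of mass for $u_t=\mathrm{div}(u\,\mathrm{grad}\,u)$, with $n=3$, is reduced under the scaling symmetry
\[
\varphi=2u+xu_x+yu_y+4t\big(u(u_{xx}+u_{yy})+u_x^2+u_y^2\big).
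\]
On the set $t>0$, $u>0$, the equation $\varphi=0$ can be solved for $u_{xx}$, and $\E_X$ is an infinite-dimensional regular manifold. Remark~\ref{Rcheck}(c) gives $\codim_z\E_X\geqslant2$. The cosymmetry of the conservation law is $1$. By Theorem~\ref{T4}, its reduction is non-trivial, and every constant of invariant motion is constant on $\E_X$.
\end{example}

\subsection{The role of the hypotheses}

The wave equation $u_{xt}=0$ illustrates both hypotheses. Its presymplectic structure is non-degenerate and is represented, up to a factor, by
\[
\omega=\theta\wedge\theta_x\wedge dx-\theta\wedge\theta_t\wedge dt.
\]

\begin{example}
For $\varphi=u_{ttt}$, differentiation shows that $\mathcal L_X\omega=d_0(\theta_{ttt}\wedge\theta-2\theta_{tt}\wedge\theta_t)$ on $\E$. The reduced form is $2\theta_t\wedge\theta_{tt}$. The invariant solutions $u=f(x)+at+bt^2$ contain an arbitrary function, so the codimension remains $1$, and the reduced form is degenerate. Its rank is $2$. In agreement with Corollary~\ref{C1}, its image is spanned by the differentials of the constants of motion $u_{tt}$ and $u_t-tu_{tt}$.

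For $\varphi=u_t$, the codimension is again $1$. The conservation law $u_x^2\,dx$ has zero Lie derivative and hence zero reduction, although its cosymmetry $2u_x$ does not vanish on $\E_X$. So the codimension condition cannot be dropped from part 2) of Theorem~\ref{T4}.
\end{example}

\begin{example}
The characteristic $\varphi=u_x^2+u_t^2$ defines a Noether symmetry, since $3\varphi u_{xt}=D_t(u_x^3)+D_x(u_t^3)$. The real formal solutions of $\varphi=0$ are the constants. Thus $\E_X$ is a manifold with one-dimensional fibers, which carry no symplectic form. This system is not regular: $u_x$ vanishes on it but is not a combination of derivatives of $u_{xt}$ and $\varphi$. So regularity cannot be dropped from Theorem~\ref{T3}.
\end{example}

\section{Conclusion}

For regular systems, the non-degeneracy of invariant reduction is decided by one integer, the codimension of the characteristic variety of the system for invariant solutions. When it has the expected value, the reduced structure is non-degenerate for symmetries of any order and in any number of independent variables. For finite-dimensional reductions under $n-1$ symmetries, the condition holds automatically. The symplectic property then needs no separate verification, and the independence of reduced constants of motion can be read off from cosymmetries before any reduction is performed.

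Some questions are left open. Gauge systems have degenerate presymplectic structures, so Theorems~\ref{T1} and~\ref{T2} do not apply to them, and a version modulo gauge transformations would be useful. We have not described the kernel for several symmetries when the codimension condition fails. Finally, the intermediate systems play no role in Theorems~\ref{T1} and~\ref{T3}, and we do not know whether the assumptions on them in Theorem~\ref{T4} can be removed.

\begin{thebibliography}{99}
\small

\bibitem{I} K.~Druzhkov and A.~Cheviakov, ``Invariant reduction for partial differential equations. I: Conservation laws and systems with two independent variables,'' arXiv:2412.02965.

\bibitem{II} K.~Druzhkov and A.~Cheviakov, ``Invariant reduction for partial differential equations. II: The general framework,'' arXiv:2501.09313.

\bibitem{III} K.~Druzhkov, ``Invariant reduction for partial differential equations. III: Poisson brackets,'' arXiv:2507.08213.

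\bibitem{IV} K.~Druzhkov and A.~Cheviakov, ``Invariant reduction for partial differential equations. IV: Symmetries that rescale geometric structures,'' arXiv:2603.10131.

\bibitem{BN} O.~I.~Bogoyavlenskii and S.~P.~Novikov, ``The relationship between Hamiltonian formalisms of stationary and nonstationary problems,'' \emph{Funct. Anal. Appl.}, vol.~10, pp.~8--11, 1976.

\bibitem{Mok} O.~I.~Mokhov, ``On the Hamiltonian property of an arbitrary evolution system on the set of stationary points of its integral,'' \emph{Math. USSR-Izv.}, vol.~31, pp.~657--664, 1988.

\bibitem{AF} I.~M.~Anderson and M.~E.~Fels, ``Symmetry reduction of variational bicomplexes and the principle of symmetric criticality,'' \emph{Amer. J. Math.}, vol.~119, pp.~609--670, 1997.

\bibitem{AFT} I.~M.~Anderson, M.~E.~Fels, and C.~G.~Torre, ``Group invariant solutions without transversality and the principle of symmetric criticality,'' arXiv:math-ph/9910014.

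\bibitem{AG} S.~C.~Anco and M.~L.~Gandarias, ``Symmetry multi-reduction method for partial differential equations with conservation laws,'' arXiv:1910.10839.

\bibitem{Kr} B.~Kruglikov, ``Symmetry, compatibility and exact solutions of PDEs,'' arXiv:1111.5856.

\bibitem{KL} B.~Kruglikov and V.~Lychagin, ``Compatibility, multi-brackets and integrability of systems of PDEs,'' arXiv:math/0610930.

\bibitem{KV} I.~S.~Krasil'shchik and A.~M.~Verbovetsky, ``Homological methods in equations of mathematical physics,'' arXiv:math/9808130.

\bibitem{PS} C.~Peskine and L.~Szpiro, ``Dimension projective finie et cohomologie locale,'' \emph{Publ. Math. IH\'ES}, vol.~42, pp.~47--119, 1973.

\bibitem{VinKr} I.~S.~Krasil'shchik and A.~M.~Vinogradov, eds., \emph{Symmetries and Conservation Laws for Differential Equations of Mathematical Physics}. American Mathematical Society, 1999.

\bibitem{Bj1} J.-E.~Bj\"ork, \emph{Rings of Differential Operators}, Chapters 2 and 3. North-Holland, 1979.

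\bibitem{Bj2} J.-E.~Bj\"ork, ``The Auslander condition on Noetherian rings,'' in \emph{Lecture Notes in Mathematics}, vol.~1404, pp.~137--173, Springer, 1989.

\end{thebibliography}

\end{document}
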